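\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\claw}{K_{1,3}}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\AAA}{\mathcal A}
\newcommand{\cc}{\mathsf c}
\newcommand{\co}{\mathsf o}
\newcommand{\ca}{\mathsf a}
\newcommand{\no}{\emptyset}

\begin{document}
\title{An elementary proof of the characterisation of forbidden pairs
for perfectness and $\omega$-colourability}
\author{Claude}
\date{Autonomous unpublished manuscript}
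\maketitle

\begin{abstract}
Chudnovsky, Kabela, Li and Vr\'ana determined the pairs $\{X,Y\}$ for which all, or all but finitely many, $\{X,Y\}$-free graphs are perfect, and those for which they have equal chromatic and clique numbers. They did so under every combination of three constraints: being connected, not being an odd cycle, and having three independent vertices. We give a simpler proof of all these characterisations. It needs neither the Strong Perfect Graph Theorem nor the earlier classification of the pairs containing $\claw$, and it replaces the two hardest colouring arguments by a paragraph or two each. Only four classical theorems with short proofs are quoted.
\end{abstract}

\section{Introduction}

The Strong Perfect Graph Theorem, conjectured by Berge~\cite{B} and proved by Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}, describes perfect graphs by infinitely many forbidden induced subgraphs. One may ask how much can be achieved by forbidding just two. Brause et al.~\cite{BHKRSV} answered this for connected graphs when one of the two is $\claw$. Chudnovsky, Kabela, Li and Vr\'ana~\cite{CKLV} then settled all pairs, both for perfectness and for $\omega$-colourability (the equality $\chi=\omega$).

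Weaker conclusions have been studied since. Ju and Huang~\cite{JH} investigated the pairs which force $\chi\le\max\{c,\omega\}$ for a constant $c$. Henderson et al.~\cite{HKLSTVW} characterised the pairs which force perfectness after the deletion of boundedly many vertices. We know of no proof of the results of~\cite{CKLV} other than the original one.

We reprove these results in full, with the following simplifications.
\begin{itemize}
\item For $\{2K_1\cup K_2,\overline{K_1\cup P_4}\}$-free graphs, the proof in~\cite{CKLV} shows by a long case analysis that every imperfect one is a blow-up of one of fourteen graphs. We observe instead that a maximal independent set of size at least three meets every maximum clique and leaves no induced $C_5$ behind (Proposition~\ref{gem}).
\item For graphs with a large clique, a decomposition into cliques and repeated use of Hall's theorem are replaced by recolouring one vertex (Lemma~\ref{swap}).
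\item The Strong Perfect Graph Theorem is not used. Nor is the theorem of~\cite{BHKRSV}, which rests on it and on a lemma of Ben Rebea. The pairs containing $\claw$ are handled by two direct arguments (Lemmas~\ref{cap} and~\ref{minimal}).
\item The list of pairs is shown to be complete using seven explicit families of graphs. The corresponding step in~\cite{CKLV} needs eleven, four of them through~\cite{BHKRSV}.
\end{itemize}

Sections~\ref{sNot} and~\ref{sMain} contain the notation and the statements, and Section~\ref{sCom} relates them to~\cite{CKLV}. Structural lemmas are collected in Section~\ref{sStr}. Sections~\ref{sPerf} and~\ref{sOmega} give the sufficient conditions, Section~\ref{sRem} gives the counterexamples, and Section~\ref{sProof} completes the proof.

\section{Notation}\label{sNot}

Graphs are finite and simple. We write $H\le G$, and say that $G$ \emph{contains} $H$, if $H$ is isomorphic to an induced subgraph of $G$. A graph is \emph{$\XX$-free} if it contains no member of $\XX$. The chromatic, clique and independence numbers are $\chi$, $\omega$ and $\alpha$. A graph is \emph{$\omega$-colourable} if $\chi=\omega$, and \emph{perfect} if all its induced subgraphs are $\omega$-colourable. It is \emph{minimal imperfect} if it is not perfect but all its proper induced subgraphs are. The set of neighbours of $v$ is $N(v)$, and the vertices outside $N(v)\cup\{v\}$ are its \emph{non-neighbours}.

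We write $\overline G$ for the complement, $G\cup H$ for the disjoint union, $kG$ for $k$ disjoint copies, and $G\vee H$ for $G\cup H$ with all edges between $G$ and $H$ added. To \emph{replace} a vertex by a graph $H$ is to delete the vertex and join all vertices of $H$ to its former neighbours. We use the following small graphs.
\begin{itemize}
\item $K_\ell^-$ is $K_\ell$ with one edge deleted, $D=K_4^-$, and $\Gamma=K_1\vee P_4$.
\item $\claw^+$ is $\claw$ with one edge subdivided.
\item $Z_1$ and $Z_2$ are a triangle with a pendant path of one and two edges, respectively.
\item $\Theta$ is a cycle $c_1c_2c_3c_4c_5$ together with a vertex $v$ adjacent to $c_1$ and $c_2$ only.
\end{itemize}
The complements of $Z_1$, $D$, $\Gamma$, $\claw$, $C_4$ are $K_1\cup P_3$, $2K_1\cup K_2$, $K_1\cup P_4$, $K_1\cup K_3$, $2K_2$, in this order.

\section{Main results}\label{sMain}

\begin{definition}
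Consider three constraints on a graph: it is connected ($\cc$), it is not an odd cycle ($\co$), and it has $\alpha\ge3$ ($\ca$). For $T\subseteq\{\cc,\co,\ca\}$, let $\GG_T$ be the class of all graphs other than $C_5$ which satisfy the constraints in $T$.
\end{definition}

\begin{definition}
The \emph{type} of a pair of graphs is the number of the first row of Table~\ref{tab} in which the pair appears, in either order. (A pair may have no type.) The pair is \emph{listed for $T$} in one of the last four columns if it has a type, and its entry in that column is a subset of $T$ rather than a dash.
\end{definition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{r|l|l|cccc}
type & $X$ & $Y$ & $\PP$ & $\Omega$ & $\PP^+$ & $\Omega^+$\\ \hline
0 & any $X\le P_4$ & any graph & $\no$&$\no$&$\no$&$\no$\\ \hline
1 & $3K_1$, $K_1\cup P_3$ & $K_3$, $Z_1$, $D$ & $\no$&$\no$&$\no$&$\no$\\
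  & $2K_1\cup K_2$ & $K_3$, $Z_1$ &&&&\\ \hline
2 & $2K_1\cup K_2$ & $D$ & --&$\no$&$\no$&$\no$\\ \hline
3 & $3K_1$ & $K_\ell$, $K_{\ell+1}^-$ $(\ell\ge4)$ & $\ca$&$\ca$&$\no$&$\no$\\ \hline
4 & $3K_1$ & any graph & $\ca$&$\ca$&$\ca$&$\ca$\\ \hline
5 & $K_1\cup P_3$ & any $Y\le\overline{K_3\cup P_4}$ & $\ca$&$\ca$&$\ca$&$\ca$\\ \hline
6 & $2K_1\cup K_2$ & $\Gamma$ & --&$\ca$&--&$\ca$\\ \hline
7 & $\claw$ & $2K_2$, $P_5$ & $\cc\ca$&$\cc\ca$&$\cc\ca$&$\cc\ca$\\ \hline
8 & $\claw$, $\claw^+$ & $K_3$, $Z_1$ & $\cc\co$&$\cc\co$&$\cc\co$&$\cc\co$\\ \hline
9 & $\claw$ & $K_1\cup K_3$, $Z_2$ & $\cc\co\ca$&$\cc\co\ca$&$\cc\co\ca$&$\cc\co\ca$\\ \hline
10 & $(k+1)K_1$ & $K_\ell$ $(\ell\ge3)$ & --&--&$\no$&$\no$\\
   & $kK_1\cup K_2$ & $K_3$ &&&&\\ \hline
11 & $(k+1)K_1$, $kK_1\cup K_2$ & $Z_1$ & --&--&$\cc$&$\no$\\ \hline
12 & $(k+1)K_1$ & $K_\ell^-$ $(\ell\ge4)$ & --&--&--&$\no$\\
   & $kK_1\cup K_2$ & $D$ &&&&\\ \hline
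13 & $K_1\cup\claw$ & $K_3$, $Z_1$ & --&--&$\cc\co$&$\cc\co$
\end{tabular}
\caption{The pairs $\{X,Y\}$ and the constraints they require. Within a line, every choice of $X$ is paired with every choice of $Y$, and $k\ge3$ throughout.}\label{tab}
\end{table}

The following three theorems are the main results of~\cite{CKLV}. The first is the case $T=\no$ of the second.

\begin{theorem}\label{main}
All $\XX$-free graphs other than $C_5$ are perfect if and only if the pair $\XX$ has type $0$ or $1$. They are all $\omega$-colourable if and only if $\XX$ has type $0$, $1$ or $2$.
\end{theorem}

\begin{theorem}\label{all}
Let $\XX$ be a pair of graphs and $T\subseteq\{\cc,\co,\ca\}$. All $\XX$-free graphs of $\GG_T$ are perfect if and only if $\XX$ is listed for $T$ in column $\PP$. They are all $\omega$-colourable if and only if $\XX$ is listed for $T$ in column $\Omega$.
\end{theorem}

\begin{theorem}\label{almost}
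Let $\XX$ be a pair of graphs and $T\subseteq\{\cc,\co,\ca\}$. All but finitely many $\XX$-free graphs of $\GG_T$ are perfect if and only if $\XX$ is listed for $T$ in column $\PP^+$. All but finitely many are $\omega$-colourable if and only if $\XX$ is listed for $T$ in column $\Omega^+$.
\end{theorem}

\section{Commentary on the results and the proof}\label{sCom}

In~\cite{CKLV} the results are stated by naming one collection of pairs for each class. In our terms, their collections consist of the following types.
\begin{center}\small
\begin{tabular}{l|lll}
$T$ & column $\PP$ & column $\Omega$\\ \hline
$\no$, $\cc$, $\co$ & $\PP_1$: 0, 1 & $\Omega_1$: also 2\\
$\ca$, $\co\ca$ & $\PP_2$: 0, 1, 3--5 & $\Omega_2$: also 2, 6\\
$\cc\ca$ & $\PP_{2c}$: 0, 1, 3--5, 7 & $\Omega_{2c}$: also 2, 6\\
$\cc\co$ & $\PP_3$: 0, 1, 8 & $\Omega_3$: also 2\\
$\cc\co\ca$ & $\PP_4$: 0, 1, 3--5, 7--9 & $\Omega_4$: also 2, 6
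\end{tabular}
\end{center}
Their collections for finitely many exceptions are obtained by adding $\AAA_\PP$ (types 2, 10), $\AAA_1$ (type 3), $\AAA_c$ (type 11), $\AAA_3$ (type 13) and $\AAA_\Omega$ (types 10--12), as the last two columns of Table~\ref{tab} prescribe. Leaving out $C_5$ does not affect finiteness. Thus Theorems~\ref{main}, \ref{all} and~\ref{almost} are exactly Theorems~1, 2 and~3 of~\cite{CKLV}.

Several ideas below are borrowed, although we prove each statement that uses them. The reduction of $Z_1$ to $K_3$ through Olariu's theorem, Observation~\ref{hole}, the argument of Lemma~\ref{bip} and the plan of testing a pair against a few families come from~\cite{CKLV,BHKRSV}. The statement of Lemma~\ref{cap} follows from a lemma of~\cite{BHKRSV} together with Ben Rebea's lemma (see~\cite{CS}); our contribution is a direct proof. Taking a largest connected set which avoids the neighbourhood of a vertex, and deleting independent sets which meet all maximum cliques, are standard devices. We claim no novelty for the graphs in Section~\ref{sRem}. In particular, $B_{s,2}$ and the analysis around a triangle in Claim~\ref{cClaw} are from~\cite{BHKRSV}, and $B_{2,m}$ is used in~\cite{JH} in an argument similar to Lemma~\ref{dense}.

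\section{Structure forced by forbidden subgraphs}\label{sStr}

We quote four results. A short proof of the second is given in~\cite{Gas}.

\begin{theorem}[Ramsey~\cite{R}]\label{ramsey}
For all $k,\ell\ge1$ there is an integer $R(k,\ell)$ such that every graph on at least $R(k,\ell)$ vertices contains $kK_1$ or $K_\ell$.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{L}]\label{lovasz}
A graph $G$ is perfect if and only if $|V(H)|\le\alpha(H)\,\omega(H)$ for every $H\le G$.
\end{theorem}

\begin{theorem}[Seinsche~\cite{S}]\label{seinsche}
Graphs with no induced $P_4$ are perfect.
\end{theorem}

\begin{theorem}[Olariu~\cite{O}]\label{olariu}
A connected $Z_1$-free graph containing a triangle is complete multipartite, and hence $P_4$-free.
\end{theorem}

By Theorem~\ref{lovasz}, complements of perfect graphs are perfect; this applies in particular to complements of bipartite graphs. Also, a minimal imperfect graph has more than $\alpha\omega$ vertices, and both it and its complement are connected. By Theorems~\ref{seinsche} and~\ref{olariu}, a connected imperfect $Z_1$-free graph is $K_3$-free and not bipartite. We use these facts freely.

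\begin{obs}\label{hole}
Let $C$ be an induced cycle of length at least $5$ in $G$. If a vertex $w$ outside $C$ has a neighbour and two consecutive non-neighbours on $C$, then $G$ contains $Z_2$ or $\claw^+$.
\end{obs}

\begin{proof}
There are consecutive vertices $c_1,c_2,c_3,c_4$ of $C$ such that $w$ is adjacent to $c_2$ but to neither of $c_3,c_4$. With $w$ they induce $Z_2$ if $wc_1$ is an edge, and $\claw^+$ otherwise.
\end{proof}

\begin{lemma}\label{bip}
Let $G$ be a graph which is not bipartite.
\begin{enumerate}
\item If $G$ is $\{kK_1\cup K_2,D\}$-free, then $\alpha(G)<2k$.
\item If $G$ is $\{K_1\cup\claw,K_3\}$-free, then its maximum degree is at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that a maximum independent set $I$ has at least $2k$ vertices. A vertex outside $I$ has a neighbour in $I$, and hence at most $k-1$ non-neighbours in $I$. So any two vertices outside $I$ have two common neighbours in $I$. They are non-adjacent since $G$ is $D$-free, and thus $G$ is bipartite.

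For (2), suppose that $I=N(v)$ has at least five vertices. It is independent, and a vertex outside $I$ has at most two non-neighbours in $I$, since three would give $K_1\cup\claw$ with centre $v$. So any two vertices outside $I$ have a common neighbour and are non-adjacent. Again $G$ is bipartite.
\end{proof}

The next two lemmas deal with $\claw$-free graphs.

\begin{lemma}\label{cap}
Let $G$ be a connected $\{\claw,\Theta\}$-free graph with $\alpha(G)\ge3$. If $H$ is a connected induced subgraph of $G$ with $\alpha(H)=2$, then $\overline H$ is bipartite.
\end{lemma}

\begin{proof}
We may take $H$ maximal. Choose a vertex $v$ outside $H$ with a neighbour in $H$. Let $V_1$ and $V_0$ be the sets of its neighbours and non-neighbours in $H$. We work in the triangle-free graph $F=\overline H$. By maximality, $v$ forms an independent set of $G$ with two vertices of $H$, so $F$ has an edge inside $V_0$. Every such edge $xy$ has the following properties in $F$.
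\begin{enumerate}[label=(\roman*)]
\item Each $u\in V_1$ is adjacent to exactly one of $x,y$.
\item If $u,u'\in V_1$ have a common neighbour $z\in V_0$, then they are adjacent to the same one of $x,y$.
\end{enumerate}
Indeed, if $u$ is adjacent to both $x$ and $y$, then $F$ has a triangle, and if to neither, then $u,v,x,y$ induce $\claw$ in $G$. If (ii) fails, say $ux$ and $u'y$ are edges of $F$, then $zuxyu'z$ is a closed walk of length $5$. As $F$ is triangle-free, it is an induced cycle. Its vertices also induce $C_5$ in $G$, now with $u,u'$ consecutive, and with $v$ they induce $\Theta$.

Fix an edge $xy$ of $F$ inside $V_0$. By (i), $V_1$ splits into the set $A$ of neighbours of $x$ and the set $B$ of neighbours of $y$. Both are independent in $F$, and we may assume $A\ne\no$. Let $M$ be the set of vertices of $V_0$ with a neighbour in $A$. By (ii), there is no edge between $M$ and $B$. The vertices of $A$ have the common neighbour $x$, so by (i) and (ii) every edge inside $V_0$ has exactly one end in $M$. Hence $B\cup M$ and $A\cup(V_0\sm M)$ form a bipartition of $F$.
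\end{proof}

\begin{lemma}\label{minimal}
Let $G$ be a $\claw$-free minimal imperfect graph with $\alpha(G)\ge3$. Then $G$ contains $P_5$. If $G$ has a triangle, then it also contains $Z_2$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(G)$ and $\omega=\omega(G)$. The graph $\overline G$ is connected, imperfect and has a triangle, so it contains $Z_1$. That is, $G$ contains $K_1\cup P_3$. Hence we can choose a vertex $v$ and a set $C$ of non-neighbours of $v$ which induces a connected, non-complete graph. Choose them with $|C|$ maximum.

Let $S$ be the set of vertices outside $C$ with a neighbour in $C$, and let $W=V(G)\sm(C\cup S)$, so that $v\in W$. Each vertex of $S$ is adjacent to all of $W$, since otherwise it could be added to $C$ (for a new choice of $v$). As $S\neq\no$ and $G$ is $\claw$-free, $W$ is a clique. So $C$ is the set of all non-neighbours of $v$. It induces a perfect graph with independence number at most $\alpha-1$, and therefore $|C|\le(\alpha-1)\omega$. It follows that $|S\cup W|>\omega$, and so $S$ has two non-adjacent vertices $s,s'$.

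Put $Q=N(s)\cap C$, $Q'=N(s')\cap C$ and $O=C\sm(Q\cup Q')$. Since $G$ is $\claw$-free, $Q$ and $Q'$ are cliques, and no vertex of $Q\cap Q'$ has a neighbour in $O$. If $O\ne\no$, then up to symmetry there is an edge $ba$ with $b\in O$ and $a\in Q\sm Q'$, and $basvs'$ is an induced path. If $O=\no$, then there are non-adjacent $a\in Q\sm Q'$ and $a'\in Q'\sm Q$, and $asvs'a'$ is an induced path. Thus $G$ contains $P_5$.

Now suppose that $\omega\ge3$ and $G$ is $Z_2$-free. The set $N(v)$ induces a perfect graph with no $3K_1$ and no $K_\omega$. Hence $|N(v)|\le2\omega-2$, and
\begin{equation}\label{big}
|C|\ge(\alpha\omega+1)-(2\omega-1)=(\alpha-2)\omega+2.
\end{equation}
Two vertices of $Q\sm Q'$ would induce $Z_2$ with $s,v,s'$. So $|Q\sm Q'|\le1$, and likewise $|Q'\sm Q|\le1$.

Suppose first that $Q\cap Q'=\no$. Then $|Q|=1$, so in the connected graph induced by $C\cup\{s,v\}$ neither $v$ nor $s$ lies in a triangle. If this graph has a triangle, take a shortest path from $v$ to a vertex of a triangle. Its last two edges and that triangle form an induced $Z_2$. Hence $C$ induces a triangle-free graph, and $|C|\le2(\alpha-1)$. This contradicts~\eqref{big}.

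So there is a vertex $q\in Q\cap Q'$. We claim that $O$ is independent. Otherwise, since $C$ induces a connected graph, up to symmetry there is a path $abc$ with $a\in Q\sm Q'$ and $b,c\in O$. Then $\{c,b,a,s,v\}$ induces $Z_2$ if $ac$ is an edge, and $\{s,q,a,b,c\}$ does if it is not. Therefore $O\cup\{q,v\}$ is independent, and $|O|\le\alpha-2$. Also $|Q\cup Q'|\le|Q|+1\le\omega$, as $Q\cup\{s\}$ is a clique. We get $|C|\le\omega+\alpha-2\le(\alpha-2)\omega+1$, which again contradicts~\eqref{big}.
\end{proof}

\section{Showing perfectness}\label{sPerf}

\begin{prop}\label{perf}
Each of the following conditions implies that $G$ is perfect.
\begin{enumerate}
\item $G\in\GG_{\cc\co}$ is $\{\claw^+,Z_1\}$-free.
\item $G\ne C_5$ is $\{K_1\cup P_3,Z_1\}$-free, $\{2K_1\cup K_2,Z_1\}$-free or $\{K_1\cup P_3,D\}$-free.
\item $G\in\GG_{\ca}$ is $\{K_1\cup P_3,\overline{K_3\cup P_4}\}$-free.
\item $G\in\GG_{\cc\co\ca}$ is $\{\claw,P_5\}$-free or $\{\claw,Z_2\}$-free.
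\item $G\in\GG_{\cc\co}$ is $\{K_1\cup\claw,Z_1\}$-free and has more than $20$ vertices.
\item $G$ has at least $R(2k,3)$ vertices and is $\{kK_1\cup K_2,K_3\}$-free, or $\{3K_1,K_{k+2}^-\}$-free, or connected and $\{kK_1\cup K_2,Z_1\}$-free.
\item $G$ has at least $R(4,4)$ vertices and is $\{2K_1\cup K_2,D\}$-free.
\end{enumerate}
\end{prop}

\begin{proof}
In each case, suppose that $G$ is imperfect.

(1) The graph $G$ is triangle-free and has an induced odd cycle $C$. Some vertex outside $C$ has a neighbour on $C$. It has no two consecutive neighbours there, so it has two consecutive non-neighbours, as $C$ is odd. Observation~\ref{hole} gives a contradiction.

(2) For the first two pairs, $G$ is $\claw^+$-free. By (1), some component of $G$ is an odd cycle of length at least $5$. But $C_5\cup K_1$ and all longer cycles contain both $K_1\cup P_3$ and $2K_1\cup K_2$, so $G=C_5$. The third pair is complementary to the second.

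(3) The graph $\overline G$ is $\{Z_1,K_3\cup P_4\}$-free and has a triangle. The component of this triangle is $P_4$-free by Theorem~\ref{olariu}, and the other components are $P_4$-free as $K_3\cup P_4$ is forbidden. So $\overline G$ is perfect, a contradiction.

(4) Since $\Theta$ contains both $P_5$ and $Z_2$, the graph $G$ is $\Theta$-free. Let $H\le G$ be minimal imperfect. By Lemma~\ref{cap}, $\alpha(H)\ge3$. By Lemma~\ref{minimal}, $G$ contains $P_5$ and is thus $Z_2$-free, so $H$ has no triangle. Hence $H$ is an odd cycle of length at least $7$. Take a vertex $w$ outside $H$ with a neighbour on $H$. Its neighbours on $H$ include no three independent vertices, so there are at most four of them, forming at most two paths. Its three or more non-neighbours on $H$ then also form at most two paths, so two of them are consecutive. Observation~\ref{hole} gives a contradiction.

(5) The graph $G$ is triangle-free and is neither a path nor a cycle, so it contains $\claw$. Every other vertex has a neighbour in this copy of $\claw$. By Lemma~\ref{bip}(2), $G$ has at most $4\cdot5$ vertices.

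(6) In the first and third cases, $G$ is triangle-free. So $\alpha(G)\ge2k$, contrary to Lemma~\ref{bip}(1). The second case is complementary to the first.

(7) Both $G$ and $\overline G$ are $\{2K_1\cup K_2,D\}$-free and not bipartite. One of them has $\alpha\ge4$, contrary to Lemma~\ref{bip}(1).
\end{proof}

\section{Showing $\omega$-colourability}\label{sOmega}

\begin{prop}\label{gem}
If $G$ is $\{2K_1\cup K_2,\Gamma\}$-free and $\alpha(G)\ge3$, then $\chi(G)=\omega(G)$.
\end{prop}

\begin{prop}\label{large}
For fixed $k\ge3$ and $\ell\ge4$, each of the following classes has only finitely many members which are not $\omega$-colourable.
\begin{enumerate}
\item The $\{kK_1,K_\ell^-\}$-free graphs.
\item The $\{kK_1\cup K_2,D\}$-free graphs.
\item The $\{kK_1\cup K_2,Z_1\}$-free graphs.
\end{enumerate}
\end{prop}

The second proposition rests on the following lemma.

\begin{lemma}\label{swap}
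Let $k,r\ge1$. If $\alpha(G)\le k$ and any two non-adjacent vertices of $G$ have at most $r$ common neighbours, then $\chi(G)\le\max\{\omega(G),2kr\}$.
\end{lemma}

We prove the three statements in the order in which they are needed.

\begin{proof}[Proof of Proposition~\ref{gem}]
Let $I$ be a maximal independent set with three vertices $v_1,v_2,v_3$. A vertex outside $I$ has a neighbour in $I$, and hence at most one non-neighbour in $I$. This has two consequences. First, $I$ meets every maximum clique $Q$. Otherwise each $v_i$ has a non-neighbour $q_i\in Q$, and the induced path $v_1q_2q_1v_2$ forms $\Gamma$ with $q_3$. Second, $G-I$ is $C_5$-free. Indeed, each $v_i$ would have at least two non-neighbours on an induced $C_5$, as $G$ is $\Gamma$-free, and these six vertices would be distinct.

Give $I$ one colour and delete it, and repeat this as long as $\alpha\ge3$. Each step lowers the clique number by one. At least one step is made, so the remaining graph $H$ is $\{3K_1,C_5,\Gamma\}$-free. Then $\overline H$ is $\{K_3,C_5,K_1\cup P_4\}$-free, so it has no induced odd cycle and is bipartite. Thus $H$ is perfect, and $\omega(H)$ further colours suffice.
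\end{proof}

\begin{proof}[Proof of Lemma~\ref{swap}]
Let $t=\max\{\omega(G),2kr\}$, and take a vertex $v$ of a maximum independent set $I$. The neighbours of $v$ with no other neighbour in $I$ are pairwise adjacent, or else two of them could replace $v$ in $I$. Let $Q$ be a maximal clique containing them and $v$, and put $W=N(v)\sm Q$. Each vertex of $W$ is adjacent to $v$ and to another vertex of $I$, so $|W|\le(k-1)r$. Each vertex outside $Q$ has a non-neighbour in $Q$, and hence at most $r$ neighbours in $Q$.

By induction, $G-v$ has a $t$-colouring. We may assume that all $t$ colours appear on $N(v)$. Then at least $t-(k-1)r>kr$ vertices of $Q\sm\{v\}$ have a colour which does not appear on $W$. Since $|Q|\le t$, some colour $\gamma$ does not appear on $Q\sm\{v\}$. At most $k$ vertices have colour $\gamma$, and together they have at most $kr$ neighbours in $Q$. So some $u\in Q\sm\{v\}$ has a colour not appearing on $W$ and has no neighbour of colour $\gamma$. Give the colour of $u$ to $v$, and recolour $u$ with $\gamma$.
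\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Let $G$ belong to the class and satisfy $\chi(G)>\omega(G)$. We bound its order.

(1) The common neighbours of two non-adjacent vertices induce a $\{kK_1,K_\ell\}$-free graph, so there are fewer than $r=R(k,\ell)$ of them. By Lemma~\ref{swap}, $\omega(G)<2kr$. So $G$ has fewer than $R(k,2kr)$ vertices.

(2) By Lemma~\ref{bip}(1), $G$ is $\{2kK_1,D\}$-free, and (1) applies.

(3) Let $H$ be a component with $\chi(H)=\chi(G)$. It is imperfect, so it has fewer than $r=R(2k,3)$ vertices by Proposition~\ref{perf}(6). Hence $\omega(G)<\chi(H)<r$. As $H$ has an edge, the rest of $G$ is $kK_1$-free, and so it has fewer than $R(k,r)$ vertices.
\end{proof}

\section{Excluding the remaining pairs}\label{sRem}

Call a pair $\XX$ \emph{admissible} if all but finitely many $\XX$-free graphs of $\GG_{\cc\co\ca}$ are $\omega$-colourable. This is the weakest of the properties in Theorems~\ref{all} and~\ref{almost}. We prove the following two statements.

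\begin{prop}\label{complete}
Every admissible pair has a type.
\end{prop}

\begin{prop}\label{sharp}
If a pair has a type but is not listed for $T$ in some column, then it does not have the property which Theorem~\ref{all} or~\ref{almost} associates with $T$ and that column.
\end{prop}

We use the following graphs, where $s\ge2$ and $m\ge1$.
\begin{itemize}
\item $A_s$ is $C_{2s+1}$ with a pendant edge.
\item $B_{s,m}$ is a cycle $c_1\dots c_{2s+1}$ with each of $c_2,c_4,\dots,c_{2s}$ replaced by $K_m$.
\item $E_m$ is a cycle $c_1\dots c_5$ with $c_1$ replaced by $mK_1$.
\item $J_{s,m}=\overline{C_{2s+1}\cup K_m}$ and $U_m=(C_5\cup K_1)\vee K_m$.
\item $L_m$, for $m\ge3$, is the line graph of $K_{m,m}$ with one edge subdivided once.
\item $\Theta_m$ is $\Theta$ together with a copy of $K_m$ joined to $c_1,\dots,c_5$ but not to $v$.
\end{itemize}

\begin{obs}\label{fam}
None of these graphs is $\omega$-colourable. Moreover, the following hold.
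\begin{enumerate}
\item $B_{s,m}$ is $\{\claw,\Gamma,K_1\vee Z_1\}$-free, $\alpha(B_{s,m})=s$, and its induced cycles have length $3$ or $2s+1$.
\item $L_m$ is $\{\claw,D\}$-free, and $U_m$ is $\{2K_2,C_4\}$-free.
\item $\Theta_m$ is $\{\claw,\,C_4,\,4K_1,\,2K_1\cup K_2,\,K_2\cup K_3,\,K_1\vee2K_2\}$-free. Every forest contained in $\Theta_m$ is contained in $P_5$.
\item $E_m$ is $K_3$-free. Every forest of maximum degree at most $3$ contained in $E_m$ is contained in $\claw^+$, $K_1\cup\claw$ or $mK_1\cup K_2$.
\end{enumerate}
\end{obs}

\begin{proof}
The graphs $A_s$ and $E_m$ are triangle-free and not bipartite. Both $\chi$ and $\omega$ are additive under $\vee$, and $\overline{C_{2s+1}}$ has $\chi=s+1$ and $\omega=s$. This settles $J_{s,m}$ and $U_m$, and also $\Theta_m$, which contains $C_5\vee K_m$ and has the same clique number. The graphs $B_{s,m}$ and $L_m$ have $\alpha\omega+1$ vertices, where $(\alpha,\omega)$ is $(s,m+1)$ and $(m,m)$, respectively.

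(1) The neighbourhood of a vertex induces either a disjoint union of two complete graphs or a complete graph minus an edge. So it contains none of $3K_1$, $P_4$, $Z_1$. An induced cycle of length at least $4$ uses at most one vertex from each copy of $K_m$.

(2) In the line graph of a triangle-free graph, each neighbourhood induces a disjoint union of at most two complete graphs. Neither $2K_2$ nor $C_4$ has a vertex adjacent to all the others, so a copy in $U_m$ would lie in $C_5\cup K_1$.

(3) The graph $\Theta_m-v$ is $\{3K_1,C_4,2K_2\}$-free. The only independent triple of $\Theta_m$ is $\{v,c_3,c_5\}$, and it has no common neighbour. This excludes $4K_1$, $2K_1\cup K_2$ and $\claw$. The two neighbours of $v$ are adjacent, which excludes $C_4$. Only $\{v,c_1,c_3,c_4\}$ and $\{v,c_2,c_4,c_5\}$ induce $2K_2$, and neither set has a common neighbour. This excludes $K_1\vee2K_2$, and also $K_2\cup K_3$, which has three copies of $2K_2$. Finally, a $\{\claw,4K_1,2K_1\cup K_2\}$-free forest is a path on at most five vertices, or $2K_2$, or is contained in $K_1\cup P_3$.

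(4) If the forest uses at most one copy of $c_1$, then it is contained in $P_4\le\claw^+$. Otherwise it avoids $c_2$ or $c_5$, say $c_5$. If it also avoids $c_2$, then it is contained in $mK_1\cup K_2$. If it uses $c_2$, then by the degree bound it is contained in $\claw^+$ or $K_1\cup\claw$, according to whether it uses $c_3$ or not.
\end{proof}

Call a graph \emph{dense} if every component of its complement is a path, except possibly for one triangle.

\begin{lemma}\label{dense}
Let $Y$ be a dense graph with $Y\not\le P_4$ and $Y\ne3K_1$.
\begin{enumerate}
\item Either $Y=\claw$, or $Y$ contains $K_3$ or $C_4$.
\item If $Y$ is $\{\claw,C_4\}$-free, then $\overline Y=P_j\cup rK_1$ with $1\le j\le4$ and $r\ge0$.
\item If $Y\le B_{s,m}$, then $Y$ is $Z_1$, or $K_\ell$ with $\ell\ge3$, or $K_\ell^-$ with $\ell\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y$ is $\{K_3,C_4\}$-free, then $\overline Y$ is $\{3K_1,2K_2\}$-free. So $\overline Y$ is $K_3$ or $K_1\cup K_3$ or is contained in $P_4$, which gives (1). In (2), $\overline Y$ is $\{K_1\cup K_3,2K_2\}$-free and is not $K_3$. So it has no triangle and at most one non-trivial component, a path on at most four vertices. In (3), Observation~\ref{fam}(1) shows that (2) applies and that $\overline Y$ is $\{K_1\cup P_4,2K_1\cup P_3\}$-free. Hence $\overline Y$ is $K_1\cup P_3$ or has at most one edge.
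\end{proof}

We say that a graph \emph{occurs} in a sequence of graphs if infinitely many terms contain it.

\begin{proof}[Proof of Proposition~\ref{complete}]
In each of the sequences
\[
A_s,\quad B_{s,2},\quad B_{3,m},\quad E_m,\quad J_{s,3},\quad J_{2,m},\quad U_m,\quad L_m,\quad\Theta_m,
\]
all but finitely many terms belong to $\GG_{\cc\co\ca}$. So in each of them, some member of any admissible pair occurs. We use Observation~\ref{fam} without further mention.

\begin{claim}\label{cClaw}
If $\{\claw,Y\}$ is admissible, then $Y\le P_5$ or $Y\le Z_2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cClaw}]
The graph $Y$ occurs in $B_{s,2}$, $L_m$ and $\Theta_m$. If it has no triangle, then it is a forest by the first of these, and so $Y\le P_5$ by the third.

Otherwise, view $Y$ inside $B_{s,2}$. A triangle of $Y$ consists of two copies $a,a'$ of one vertex and a third vertex $b$. As $Y$ is $D$-free, $a$ and $a'$ have no further neighbour in $Y$. As $Y$ is $(K_1\vee2K_2)$-free, $b$ has at most one further neighbour $x$ in $Y$. As $Y$ is $\{2K_1\cup K_2,K_2\cup K_3\}$-free, at most one vertex $y$ of $Y$ has no neighbour in the triangle. If both $x$ and $y$ exist, then they are adjacent, or else $\{x,y,a,a'\}$ induces $2K_1\cup K_2$. Thus $Y\le Z_2$.
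\end{proof}

Let $\{X,Y\}$ be admissible. It has a type if one member is $3K_1$ or is contained in $P_4$, so assume otherwise. The other graphs contained in $P_5$ or $Z_2$ are $K_1\cup P_3$, $2K_2$, $P_5$, $K_3$, $Z_1$, $K_1\cup K_3$ and $Z_2$. With $\claw$ they form pairs of types 5, 7, 8 and~9. By Claim~\ref{cClaw}, we may therefore also assume that neither member is $\claw$.

One member, say $X$, occurs in $A_s$, so it is a forest of maximum degree at most $3$. By Lemma~\ref{dense}(1), $X$ is not dense. Every graph occurring in $J_{s,3}$ is dense. Hence $Y$ is dense, and it contains $K_3$ or $C_4$ by the same lemma.

\begin{claim}\label{cX}
$X$ is $K_1\cup P_3$, $\claw^+$, $K_1\cup\claw$, $(k+1)K_1$ with $k\ge3$, or $kK_1\cup K_2$ with $k\ge2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cX}]
If $Y$ contains $K_3$, then $X$ occurs in $E_m$, and the list follows from Observation~\ref{fam}(4). If $Y$ contains $C_4$, then $X$ occurs in $\Theta_m$ and in $U_m$. So $X\le P_5$ and $X$ is $2K_2$-free, which leaves $X=K_1\cup P_3$.
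\end{proof}

\begin{claim}\label{cY}
If $X$ has an edge, then $Y\le\overline{K_3\cup P_4}$. In particular, $Y$ is $K_4$-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cY}]
By Claim~\ref{cX}, $\overline X$ contains $Z_1$ or $D$, while $C_5\cup K_m$ contains neither. So $Y$ occurs in $J_{2,m}$, that is, $\overline Y\le C_5\cup K_m$ for some $m$. Since $Y$ is dense, $\overline Y\le P_4\cup K_3$.
\end{proof}

Four cases remain.
\begin{itemize}
\item If $X=K_1\cup P_3$, then the pair has type 1 or 5 by Claim~\ref{cY}.
\item If $X$ is $\claw^+$ or $K_1\cup\claw$, then $\{\claw,Y\}$ is admissible too. As $Y$ is not a forest, Claim~\ref{cClaw} gives $Y\le Z_2$. A dense graph does not contain $K_1\cup K_3$, so $Y$ is $K_3$ or $Z_1$. The type is 8 or 13.
\item If $X$ is $(k+1)K_1$ or $kK_1\cup K_2$ with $k\ge3$, then $X$ contains $4K_1$, so $Y$ occurs in $B_{3,m}$. By Lemma~\ref{dense}(3) and Claim~\ref{cY}, the type is 10, 11 or 12.
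\item If $X=2K_1\cup K_2$, then $Y$ occurs in $\Theta_m$ and is $\{\claw,C_4\}$-free. Lemma~\ref{dense}(2) and Claim~\ref{cY} give $\overline Y\le K_1\cup P_4$. As $Y$ has a triangle, it is $K_3$, $Z_1$, $D$ or $\Gamma$. The type is 1, 2 or 6.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
For each letter in Table~\ref{tab} we need counterexamples satisfying the other two constraints, and for each dash we need counterexamples satisfying all three. One graph suffices in columns $\PP$ and $\Omega$, and infinitely many are needed in $\PP^+$ and $\Omega^+$. Let $X$ and $Y$ be named as in the table.

We start with the letter $\ca$ in types 4, 5, 6, 7 and~9, where $X$ contains $3K_1$. The graphs $\overline{C_{2s+1}}$ with $s\ge3$ and $B_{2,m}$ with $m\ge2$ belong to $\GG_{\cc\co}$, are $3K_1$-free, and are not $\omega$-colourable. If $Y$ occurred in both sequences, then it would be dense and distinct from $3K_1$. By Lemma~\ref{dense}(3), it would be $Z_1$, $K_\ell$ or $K_\ell^-$. This is not so in types 6, 7 and~9, and in types 4 and~5 it would put the pair in an earlier row. Hence one of the sequences supplies infinitely many counterexamples.

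All other entries are covered below. The graphs in the first four lines are not $\omega$-colourable, and those in the last four lines contain $C_5$ and so are imperfect.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
graphs & satisfy & do not contain & entries covered\\ \hline
$C_5\cup mK_1$ & $\co\ca$ & $\claw$, $2K_2$, $K_3$ & $\cc$ in types 7, 8, 9, 13\\
$C_{2s+1}$, $s\ge3$ & $\cc\ca$ & $\claw$, $K_3$ & $\co$ in types 8, 9, 13\\
$C_5\vee K_1$ & $\cc\co$ & $3K_1$, $K_4$ & $\ca$ in type 3\\
$E_2$ & $\cc\co\ca$ & $4K_1$, $K_3$ & types 10--13 in $\PP$, $\Omega$\\ \hline
$\Theta$ & $\cc\co\ca$ & $2K_1\cup K_2$, $D$ & types 2, 6 in $\PP$\\
$\Theta$, with $c_4$ replaced by $K_m$ & $\cc\co\ca$ & $2K_1\cup K_2$, $\Gamma$ & type 6 in $\PP^+$\\
$C_5\cup K_m$ & $\co\ca$ & $4K_1$, $Z_1$ & type 11 in $\PP^+$\\
$\Theta$, with $v$ replaced by $K_m$ & $\cc\co\ca$ & $4K_1$, $D$ & type 12 in $\PP^+$
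\end{tabular}
\end{center}
In each line, both members of every pair in question contain a graph from the third column. That column needs comment only for the graphs derived from $\Theta$. In the sixth line, $\{v,c_3,c_5\}$ is still the only independent triple. No two vertices of $\Gamma$ have the same closed neighbourhood, so a copy of $\Gamma$ would give one in $\Theta$, which has only one triangle. In the last line, $\alpha=3$ and every edge lies in exactly one maximal clique.
\end{proof}

\section{Proving the main results}\label{sProof}

\begin{proof}[Proof of Theorems~\ref{all} and~\ref{almost}]
Each property in the two theorems implies admissibility. So the `only if' parts follow from Propositions~\ref{complete} and~\ref{sharp}.

For the `if' parts, note that the property in column $\PP$ implies those in $\Omega$ and $\PP^+$, and each of these implies the one in $\Omega^+$. Note also that a property passes from $\{X,Y\}$ to $\{X',Y'\}$ whenever $X'\le X$ and $Y'\le Y$. It therefore suffices to check the following entries.

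\emph{Column $\PP$.} Type 0 is Theorem~\ref{seinsche}. For types 3 and~4, no graph of $\GG_{\ca}$ is $3K_1$-free. Types 8, 1, 5 and~9 follow from items (1), (2), (3) and~(4) of Proposition~\ref{perf}, respectively. Type 7 also follows from item (4), because an odd cycle with $\alpha\ge3$ contains $P_5$.

\emph{Column $\Omega$.} Type 6 is Proposition~\ref{gem}. For type 2, a graph with $\alpha\ge3$ is covered by the same proposition, as $D\le\Gamma$. A graph with $\alpha\le2$ is $\{3K_1,D\}$-free and is covered by type 1.

\emph{Column $\PP^+$.} Types 13 and~2 follow from items (5) and~(7) of Proposition~\ref{perf}. Types 3, 10 and~11 follow from item (6), except for the pairs $\{(k+1)K_1,K_\ell\}$, which follow from Theorem~\ref{ramsey}.

\emph{Column $\Omega^+$.} Types 11 and~12 follow from Proposition~\ref{large}.
\end{proof}

\end{document}
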